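\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tr}{\mathsf{tr}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\End}{\mathsf{End}}
\newcommand{\Ad}{\mathit{Ad}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lieA}{\mathfrak{A}}
\newcommand{\lieD}{\mathfrak{D}}
\newcommand{\lieP}{\mathfrak{P}}
\newcommand{\lieW}{\mathfrak{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kF}{\mathcal{F}}
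\newcommand{\kO}{\mathcal{O}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\lar}{\longrightarrow}
\newcommand{\ps}{[\![z^{-1}]\!]}
\newcommand{\ls}{(\!(z^{-1})\!)}

\begin{document}

\title[A gluing identity for quasi--trigonometric solutions of CYBE]
{A gluing identity for the quasi--trigonometric solutions of CYBE attached to a nodal cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban, Galinat and Stolin showed that an explicit formula, a Manin triple and a simple vector
bundle on a nodal cubic all define the same solution of the classical Yang--Baxter equation.
We give a short self--contained proof, in which every part of their theorem follows from one
telescoping identity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix coprime positive integers $c, d$ and put $n = c+d$ and $\lieg = \mathfrak{sl}_n(\CC)$.
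This note concerns a particular $\lieg \otimes \lieg$--valued solution of the classical
Yang--Baxter equation (CYBE)
\begin{equation}\label{E:CYBE}
\bigl[r^{12}(x_1, x_2), r^{13}(x_1, x_3) + r^{23}(x_2, x_3)\bigr] +
\bigl[r^{13}(x_1,x_3), r^{23}(x_2,x_3)\bigr] = 0.
\end{equation}
Let $\gamma$ be the Casimir element of the trace form. Following \cite{KPSST}, a solution is called
\emph{quasi--trigonometric} if it differs from $\frac{x}{y-x}\gamma$ by a polynomial in $x$ and $y$.

We identify the set $\Phi$ of roots of $\lieg$ with the set of pairs $\alpha = (i,j)$ of distinct
elements of $\{1, \dots, n\}$, so that $-\alpha = (j,i)$ and $e_\alpha$ is the matrix unit $e_{ij}$.
The subsets $\Phi_+$ and $\Phi_-$ are given by $i<j$ and $i>j$. Let $\tau$ denote both the shift
$(i,j) \mapsto (i+c, j+c)$ modulo $n$ and the automorphism $e_{ij} \mapsto e_{i+c,\, j+c}$ of the
matrix algebra. For $\alpha \in \Phi_+$ and $1 \le i \le n-1$ we set
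\begin{gather*}
p(\alpha) = \min\bigl\{k \ge 1 \,\big|\, \tau^k\alpha \in \Phi_-\bigr\}, \\
h_i = \tau^{i-1}(e_{11}) - \tfrac{1}{n} I, \qquad q_i = \tau(h_i) - h_i, \qquad
f_i = \tfrac12\bigl(\tau(h_i) + h_i\bigr).
\end{gather*}
The permutation $i \mapsto i+c$ is an $n$--cycle. Hence $p(\alpha)$ is finite (some $\tau^k\alpha$
has first entry $n$), and the $q_i$ form a basis of the diagonal subalgebra $\lieh \subset \lieg$.
Let $q_i^\ast$ be the dual basis of $\lieh$ for the trace form. With
$a \wedge b = a \otimes b - b \otimes a$, we put
\begin{equation}\label{E:rc}
\begin{split}
r_c(x,y) = {}& \frac12\Bigl(\frac{y+x}{y-x}\gamma + \sum_{\alpha \in \Phi_+} e_\alpha \wedge e_{-\alpha}\Bigr)
+ \sum_{i=1}^{n-1} q_i^\ast \otimes f_i \\
&+ \sum_{\alpha \in \Phi_+}\Bigl(\sum_{k=1}^{p(\alpha)-1} e_{\tau^k\alpha} \wedge e_{-\alpha}
+ x\, e_{\tau^{p(\alpha)}\alpha} \otimes e_{-\alpha}
- y\, e_{-\alpha} \otimes e_{\tau^{p(\alpha)}\alpha}\Bigr).
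\end{split}
\end{equation}
This is the formula of \cite[Section 5]{BGS}.

Next, equip $\lieD = \lieg\ls \times \lieg$ with the non--degenerate symmetric form
$$
\bigl\langle (F, f), (F', f')\bigr\rangle = \bigl(\mbox{constant term of } \tr(FF')\bigr) - \tr(ff').
$$
The map $\jmath(P) = \bigl(P, P(0)\bigr)$ identifies $\lieg[z]$ with an isotropic subalgebra
$\lieP \subset \lieD$. Write elements of $\lieg$ as
$\left(\begin{smallmatrix} A & B \\ C & D\end{smallmatrix}\right)$, with $A$ of size $c \times c$.
Let $\lieb$ be the subalgebra given by $B = 0$, and let $\lien$ be the one where $A$, $B$ and $D$ vanish. Put
\begin{equation}\label{E:W}
\lieW = \bigl(z^{-2}\lieg\ps + z^{-1}\lieb + \lien\bigr) \times \{0\} + \widetilde\Delta,
\end{equation}
where
$$
\widetilde\Delta = \left\{\left(\begin{pmatrix} A & z^{-1}B \\ zC & D\end{pmatrix},
\begin{pmatrix} D & C \\ B & A \end{pmatrix}\right) \;\middle|\;
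\begin{pmatrix} A & B \\ C & D\end{pmatrix} \in \lieg\right\}.
$$
Finally, let $E$ be a nodal Weierstra\ss{} cubic and $r_{(E,(n,d))}$ the geometric $r$--matrix of a simple
vector bundle of rank $n$ and degree $d$ on $E$ (see Section \ref{S:Review}). Our aim is a new proof of
the main result of Burban, Galinat and Stolin \cite[Theorem B]{BGS}.

\smallskip
\noindent
\textbf{Main Theorem}. In the above notation, the following statements hold.
\begin{enumerate}
\item $\lieW$ is a Lagrangian Lie subalgebra of $\lieD$, and $\lieD = \lieP \dotplus \lieW$.
\item The $r$--matrix of this Manin triple is $r_c$, and it is a quasi--trigonometric solution of CYBE.
\item $r_c$ is equivalent to $r_{(E,(n,d))}$. In a suitable trivialization, they are equal.
\end{enumerate}

\smallskip
\noindent
The proof is based on the following automorphism of the loop algebra:
\begin{equation}\label{E:theta}
\theta(F) = G F G^{-1}, \qquad G = G_{(c,d)} = \begin{pmatrix} 0 & I_c \\ zI_d & 0\end{pmatrix}.
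\end{equation}
It permutes the affine root vectors, and for this reason the sums in (\ref{E:rc}) telescope to give
the \emph{gluing identity}
\begin{equation}\label{E:gluing}
(1 \otimes \theta^{-1})\, r_c(x,z)\Big|_{z = \infty} = r_c(x,0).
\end{equation}
Expanded in powers of $x$, this identity exhibits the basis of $\lieW$ dual to the standard basis
of $\lieP$. In particular $\lieD = \lieP + \lieW$, and isotropy forces $\lieP \cap \lieW = 0$. The last
equality means that the bundle on $E$ glued by $G$ is simple. For fixed $x$, the same identity says
that $r_c$ is the geometric $r$--matrix of that bundle.

\smallskip
\noindent
\textbf{Example}. For $n = 2$ and the usual basis $e, f, h$ of $\lieg$, we have
$$
r_1(x,z) = \frac14\,\frac{z+x}{z-x}\, h \otimes h + \frac{z}{z-x}\, e \otimes f +
\frac{x}{z-x}\, f \otimes e + (x-z) f \otimes f,
$$
and $\theta^{-1}$ sends $e, f, h$ to $zf, z^{-1}e, -h$. Both sides of (\ref{E:gluing}) equal
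$-\frac14 h \otimes h - f \otimes e + x f \otimes f$.

\smallskip
The argument of \cite{BGS} runs in the opposite direction. It starts from the description of simple
bundles by matrix problems \cite{BK}, deduces transversality through a reduction to
$\lieg \times \lieg$, and then derives (\ref{E:rc}) twice: once from a dual basis and once by inverting a
residue map. Later, Abedin and Burban \cite{AB} compared Manin triples and geometric $r$--matrices for
all trigonometric solutions, using the structure theory of affine Lie algebras, and revisited $r_c$ as an
example. Abedin and Maximov \cite{AM} built on this to answer the question from \cite{BGS} about a general
formula for quasi--trigonometric solutions. The proof below needs no matrix problems, no structure theory of
orders or affine Lie algebras, and no general theorem producing solutions of CYBE. Beyond linear algebra,
it uses the splitting of vector bundles on $\PP^1$, their gluing at a node, and the openness of an orbit
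whose orbit map is a submersion.

Several ingredients have earlier sources. Our condition at the node is a reformulation of the one defining the
space $\mathsf{Sol}$ in \cite[Section 6]{BGS}, and \cite[Section 7]{BGS} already reads the terms of
such formulae as affine root vectors, in the manner of Belavin and Drinfeld \cite{BD}. For $d = 1$, the
bundle is described by a single transition matrix in \cite[Section 4]{HM}. Boundary conditions at $0$ and
$\infty$ are also used to characterize trigonometric $r$--matrices in \cite{CWY}. We verify CYBE by the
residue argument applied to elliptic solutions in \cite{BD}. Lemma \ref{L:unique} is known
\cite{Burban}, and we prove it by the usual open orbit argument for rigid objects. The contribution of this note is
the direct verification of (\ref{E:gluing}) and the deduction of the whole theorem from it.

\section{Review of the two constructions of $r$--matrices}\label{S:Review}

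\noindent
This section only fixes definitions. Let $\{g_\beta\}$ and $\{g_\beta^\ast\}$ be dual bases of $\lieg$ for the trace form, so
that $\gamma = \sum_\beta g_\beta \otimes g_\beta^\ast$. Given a Manin triple $\lieD = \lieP \dotplus \lieW$, let
$w_{(k,\beta)} \in \lieW$, for $k \ge 0$, be the elements determined by
\begin{equation}\label{E:dual}
\bigl\langle \jmath(z^{l} g_{\beta'}), w_{(k,\beta)}\bigr\rangle = \delta_{kl}\,\delta_{\beta\beta'}.
\end{equation}
If $\pi: \lieD \to \lieg\ls$ is the projection, then the \emph{$r$--matrix of the triple} is the series
$$
r_{\lieW}(x,y) = \sum_{k, \beta} x^k g_\beta \otimes \pi\bigl(w_{(k,\beta)}\bigr)(y);
$$
see \cite{KPSST} and \cite[Section 5]{BGS}.

The curve $E$ is obtained from $\PP^1$ by identifying $0$ and $\infty$ to a node $s$. Its regular part is
$\CC^\ast$, and we trivialize its dualizing sheaf by $\omega = dz/z$. A vector bundle on $E$ is the same as a
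pair $(\kF, \phi)$, where $\kF$ is a bundle on $\PP^1$ of the same rank and degree and
$\phi: \kF|_0 \to \kF|_\infty$ is an isomorphism. Local sections and morphisms are those on $\PP^1$ which
respect $\phi$; see for instance \cite{BBDG}.

Let $\kP$ be a bundle of rank $n$ and degree $d$ on $E$ which is \emph{simple}, i.e.~$\End(\kP) = \CC$.
Equivalently, the sheaf $\kA = \Ad(\kP)$ of traceless endomorphisms has no non--zero global sections. For distinct
$x, y \in \CC^\ast$ consider the maps
$$
\kA|_x \xleftarrow{\;\res_x\;} H^0\bigl(E, \kA(x)\bigr) \xrightarrow{\;\ev_y\;} \kA|_y,
$$
which send $F$ to the residue of $F\omega$ at $x$ and to $F(y)$. The first one is bijective, as we shall
also see directly. The \emph{geometric $r$--matrix} $r_{(E,(n,d))}(x,y) \in \kA|_x \otimes \kA|_y$ is the tensor
corresponding to $\ev_y \circ \res_x^{-1}$ under the trace form of $\kA|_x$; see \cite{Polishchuk, BH} and
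\cite[Section 6]{BGS}. A trivialization of $\kA$ over $\CC^\ast$ makes it a $\lieg \otimes \lieg$--valued function,
and a change of trivialization acts on this function by a gauge transformation.

\section{On the values of $r_c$ at zero and infinity}

\begin{definition}
Let $\lieA$ be the space of rational functions $F \in \lieg(z)$ such that $F$ is regular at $0$, the function
$\theta^{-1}F$ is regular at $\infty$, and $(\theta^{-1}F)(\infty) = F(0)$.
\end{definition}

\noindent
Since $\theta$ and both evaluations respect brackets, $\lieA$ is a Lie algebra.

\begin{proposition}\label{P:gluing}
For any $x \in \CC^\ast$ we have $r_c(x,z) \in \lieg \otimes \lieA$, i.e.~the identity (\ref{E:gluing}) holds.
\end{proposition}

\begin{proof}
Consider the affine root vectors
$$
(a_\alpha, b_\alpha) = (e_\alpha,\, e_{-\alpha}) \;\; \mbox{for } \alpha \in \Phi_+, \qquad
(a_\alpha, b_\alpha) = (z e_\alpha,\, z^{-1} e_{-\alpha}) \;\; \mbox{for } \alpha \in \Phi_-.
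$$
By (\ref{E:theta}) we have $\theta(e_{ij}) = z^m\tau(e_{ij})$, where $m = 1$ if $i \le d < j$, $m = -1$ if
$j \le d < i$, and $m = 0$ otherwise. The first case occurs exactly when $\tau$ takes a positive root to a negative one,
and the second exactly when it takes a negative root to a positive one. Therefore
\begin{equation}\label{E:shift}
\theta(a_\alpha) = a_{\tau\alpha}, \qquad \theta(b_\alpha) = b_{\tau\alpha}, \qquad \theta|_{\lieh} = \tau|_{\lieh}.
\end{equation}
Put $v_\alpha = \sum_{k=1}^{p(\alpha)} a_{\tau^k\alpha} \in \lieg[z]$ for $\alpha \in \Phi_+$, and $v_\alpha = 0$ for
$\alpha \in \Phi_-$. In this sum the last term vanishes at $z=0$ and the others are constant. Hence
\begin{equation}\label{E:telescope}
v_\alpha = a_{\tau\alpha} + v_{\tau\alpha} \quad \mbox{and} \quad
\theta^{-1}(v_\alpha) = e_\alpha + v_\alpha(0) \qquad \mbox{for } \alpha \in \Phi_+.
\end{equation}
Let $\gamma_\circ = \sum_i q_i^\ast \otimes q_i$ be the Cartan part of $\gamma$. Since
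$\frac12\frac{z+x}{z-x} = \frac{x}{z-x} + \frac12$ and $\frac12 q_i + f_i = \tau(h_i)$, formula (\ref{E:rc}) reads
$r_c(x,z) = R_1 + R_2 + R_3 + R_4$, where
\begin{gather*}
R_1 = \frac{x}{z-x}\gamma + \sum_{\alpha \in \Phi_+} e_\alpha \otimes e_{-\alpha}
= \frac{x}{z-x}\gamma_\circ + \frac{z}{z-x}\sum_{\alpha \in \Phi} a_\alpha(x) \otimes b_\alpha(z), \\
R_2 = \sum_{\alpha \in \Phi} v_\alpha(x) \otimes b_\alpha(z), \qquad
R_3 = -\sum_{\alpha \in \Phi_+} e_{-\alpha} \otimes v_\alpha(z), \qquad
R_4 = \sum_i q_i^\ast \otimes \tau(h_i).
\end{gather*}
Apply $1 \otimes \theta^{-1}$, using (\ref{E:shift}), and replace $\alpha$ by $\tau\alpha$ in the two sums over $\Phi$.
As $b_\alpha(\infty)$ equals $e_{-\alpha}$ for $\alpha \in \Phi_+$ and $0$ for $\alpha \in \Phi_-$, we get the following
values, where $\alpha$ runs through $\Phi_+$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
R & (1 \otimes \theta^{-1})R \;\mbox{ at } z = \infty & R \;\mbox{ at } z = 0 \\ \hline
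R_1 & \sum_\alpha a_{\tau\alpha}(x) \otimes e_{-\alpha} & -\gamma_\circ - \sum_\alpha e_{-\alpha} \otimes e_\alpha \\
R_2 & \sum_\alpha v_{\tau\alpha}(x) \otimes e_{-\alpha} & \sum_\alpha v_\alpha(x) \otimes e_{-\alpha} \\
R_3 & -\sum_\alpha e_{-\alpha} \otimes \bigl(e_\alpha + v_\alpha(0)\bigr) & -\sum_\alpha e_{-\alpha} \otimes v_\alpha(0) \\
R_4 & \sum_i q_i^\ast \otimes h_i & \gamma_\circ + \sum_i q_i^\ast \otimes h_i
\end{array}
$$
By (\ref{E:telescope}), the two columns have the same sum.
\end{proof}

\noindent
From now on, we use Proposition \ref{P:gluing} in the following form. The polynomial part of $r_c$ has degree at most one in
$x$, so there are $P_\beta, Q_\beta \in \lieg[z]$ such that for all $x \in \CC^\ast$
\begin{equation}\label{E:F}
r_c(x,z) = \sum_\beta g_\beta \otimes F_{\beta,x}(z), \qquad
F_{\beta,x} = \frac{x}{z-x}\, g_\beta^\ast + P_\beta + xQ_\beta \in \lieA.
\end{equation}

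\section{On the Lagrangian order $\lieW$ and its $r$--matrix}

\begin{theorem}\label{T:Manin}
The space $\lieW$ is a Lagrangian Lie subalgebra of $\lieD$. Moreover, $\lieD = \lieP \dotplus \lieW$ and $r_{\lieW} = r_c$.
\end{theorem}

\begin{proof}
Block multiplication gives
$\theta\left(\begin{smallmatrix} D & C \\ B & A\end{smallmatrix}\right) =
\left(\begin{smallmatrix} A & z^{-1}B \\ zC & D\end{smallmatrix}\right)$.
Thus the two summands in (\ref{E:W}) are $\theta\bigl(z^{-1}\lieg\ps\bigr) \times \{0\}$ and
$\{(\theta X, X) \,|\, X \in \lieg\}$, that is,
\begin{equation}\label{E:graph}
\lieW = \bigl\{\bigl(\theta H, H(\infty)\bigr) \,\big|\, H \in \lieg\ps\bigr\}.
\end{equation}
Since $\theta$ preserves brackets and the trace form, $\lieW$ is an isotropic subalgebra. Consider the elements
$$
w_{(0,\beta)} = (0, -g_\beta^\ast) + \jmath(P_\beta), \quad
w_{(1,\beta)} = (z^{-1}g_\beta^\ast, 0) + \jmath(Q_\beta), \quad
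w_{(k,\beta)} = (z^{-k}g_\beta^\ast, 0) \;\; (k \ge 2).
$$
They satisfy (\ref{E:dual}), because $\lieP$ is isotropic. Expanding (\ref{E:F}) at $z = \infty$ and using (\ref{E:graph}), we get
\begin{equation}\label{E:series}
\sum_{k \ge 0} x^k w_{(k,\beta)} = \bigl(F_{\beta,x}, F_{\beta,x}(0)\bigr) \in \lieW \qquad \mbox{for all } x \in \CC^\ast.
\end{equation}
The terms with $k \ge 2$, as well as their sum, lie in $z^{-2}\lieg\ps \times \{0\} \subset \lieW$. Hence
$w_{(0,\beta)} + x w_{(1,\beta)} \in \lieW$ for all $x \ne 0$, and so every $w_{(k,\beta)}$ belongs to $\lieW$.

Modulo $\lieP$, the elements $w_{(0,\beta)}$ and $w_{(1,\beta)}$ together with $z^{-2}\lieg\ps \times \{0\}$ span $\lieD$.
Therefore $\lieD = \lieP + \lieW$, and
$$
\lieP \cap \lieW \subseteq \lieP \cap \lieW^\perp \subseteq (\lieP + \lieW)^\perp = 0.
$$
So the sum is direct, and $\lieW^\perp = \lieW + (\lieP \cap \lieW^\perp) = \lieW$. Finally, applying $\pi$ to
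(\ref{E:series}) gives $r_{\lieW} = r_c$.
\end{proof}

\noindent
In view of (\ref{E:graph}), the equality $\lieP \cap \lieW = 0$ can be restated as
\begin{equation}\label{E:Liouville}
\lieg[z] \cap \lieA = 0.
\end{equation}

\begin{corollary}\label{C:CYBE}
The function $r_c$ is a skew--symmetric quasi--trigonometric solution of CYBE.
\end{corollary}

\begin{proof}
The equality $r_c^{12}(x,y) = -r_c^{21}(y,x)$ is visible in (\ref{E:rc}), except for the term $\sum_i q_i^\ast \otimes f_i$.
The pairing of this term with $q_i \otimes q_j$ is
$\tr(f_i q_j) = \frac12\tr\bigl(h_i \tau(h_j) - h_j\tau(h_i)\bigr)$, which is indeed antisymmetric.

Fix distinct $x_1, x_2 \in \CC^\ast$, put $t = r_c(x_1,x_2)$, and view the left hand side of (\ref{E:CYBE}) as a
function of $z = x_3$. It lies in $\lieg \otimes \lieg \otimes \lieA$, because $\lieA$ is a Lie algebra. On $\CC$ it has at most simple
poles at $x_1$ and $x_2$. By skew--symmetry, the residues are $x_1[t^{12} + t^{32}, \gamma^{13}]$ and
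$x_2[t^{12} + t^{13}, \gamma^{23}]$, and both vanish since $\gamma$ is invariant. So this function is a polynomial, and it is zero by
(\ref{E:Liouville}).
\end{proof}

\section{Simple vector bundles and the geometric $r$--matrix}

\noindent
For completeness, we first show that $r_{(E,(n,d))}$ is well defined up to gauge equivalence.

\begin{lemma}\label{L:unique}
Let $\kQ$ and $\kQ'$ be simple bundles of rank $n$ and degree $d$ on $E$. Then $\kQ' \cong \kQ \otimes \kL$ for a line bundle $\kL$.
In particular, $\Ad(\kQ') \cong \Ad(\kQ)$ as sheaves of Lie algebras.
\end{lemma}

\begin{proof}
Write $\kQ = (\kF, \phi)$ with $\kF = \bigoplus_i \kO(m_i)$. The linear map
$$
\delta: \End(\kF) \lar \mathfrak{sl}(\kF|_0), \qquad \psi \mapsto \phi^{-1}\psi_\infty\phi - \psi_0
$$
has kernel $\End(\kQ) = \CC$. Hence
$$
n^2 \ge \dim\End(\kF) = \sum_{i,j}\max(0, m_i - m_j + 1) \ge \sum_{i,j}(m_i - m_j + 1) = n^2.
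$$
It follows that $\delta$ is surjective and that $|m_i - m_j| \le 1$ for all $i,j$, so
$\kF \cong \kO^{\oplus c} \oplus \kO(1)^{\oplus d}$. The same applies to $\kQ'$, and we may write $\kQ' = (\kF, \phi')$.

The group $\CC^\ast \times \Aut(\kF)$ acts on the irreducible variety of isomorphisms $\kF|_0 \to \kF|_\infty$ by
$\phi \mapsto \lambda\psi_\infty\phi\psi_0^{-1}$. The orbit map of $\phi$ has the surjective differential
$(\lambda, \psi) \mapsto \phi\bigl(\lambda + \delta(\psi)\bigr)$. So the orbit of $\phi$ is Zariski open, and likewise that
of $\phi'$. These orbits must meet. Hence $\kQ' \cong (\kF, \lambda\phi) = \kQ \otimes (\kO, \lambda)$ for some $\lambda \in \CC^\ast$.
\end{proof}

\begin{theorem}\label{T:geom}
There are a simple bundle $\kP$ of rank $n$ and degree $d$ on $E$ and a trivialization of $\Ad(\kP)$ over $\CC^\ast$ in
which the geometric $r$--matrix equals $r_c$.
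\end{theorem}

\begin{proof}
Let $\kF$ be the bundle on $\PP^1$ which is trivial over $\CC$ and has the columns of $G$ as a frame near $\infty$.
Then $\kF \cong \kO^{\oplus c} \oplus \kO(1)^{\oplus d}$. Gluing the standard frame at $0$ to the frame $G$ at $\infty$, we obtain a
bundle $\kP$ on $E$ of rank $n$ and degree $d$. An endomorphism with matrix $F$ in the standard frame has matrix
$\theta^{-1}F$ in the frame $G$. So the sheaf $\kA = \Ad(\kP)$ equals $\lieg \otimes \kO$ over $\CC^\ast$, and its stalk at $s$ is $\lieA$.

By (\ref{E:Liouville}) we have $H^0(E, \kA) = \lieg[z] \cap \lieA = 0$. Hence $\kP$ is simple and $\res_x$ is injective.
By (\ref{E:F}) we have $F_{\beta,x} \in H^0\bigl(E, \kA(x)\bigr)$ and $\res_x(F_{\beta,x}) = g_\beta^\ast$. Thus $\res_x$ is bijective, and
$\ev_y \circ \res_x^{-1}$ sends $g_\beta^\ast$ to $F_{\beta,x}(y)$. The corresponding tensor is
$\sum_\beta g_\beta \otimes F_{\beta,x}(y) = r_c(x,y)$.
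\end{proof}

\noindent
This completes the proof of the Main Theorem. We conclude with the further properties of $r_c$ listed in
\cite[Theorem A]{BGS}. The first of them takes an explicit form.

\begin{corollary}\label{C:cd}
Let $\sigma \in \Aut(\lieg)$ be given by $\sigma(X) = -JX^tJ$, where $J = \sum_i e_{i,\,n+1-i}$. Then
$r_d = (\sigma \otimes \sigma)(r_c)$. In particular, $r_c$ and $r_d$ are gauge equivalent.
\end{corollary}

\begin{proof}
Let $\theta'$ and $\lieA'$ be the analogues of $\theta$ and $\lieA$ for the pair $(d,c)$. From
$J\bigl(G_{(c,d)}^{-1}\bigr)^tJ = z^{-1}G_{(d,c)}$ we get $\sigma\theta = \theta'\sigma$, so $\sigma(\lieA) = \lieA'$.
Hence $(\sigma \otimes \sigma)\,r_c(x,z) - r_d(x,z)$ lies in $\lieg \otimes \lieA'$. It is a polynomial, as
$\sigma \otimes \sigma$ fixes $\gamma$, and so it vanishes by (\ref{E:Liouville}) for $(d,c)$.
\end{proof}

\noindent
The statements on degenerations follow as in \cite{BGS}, by combining the Main Theorem with
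\cite[Theorems A--C]{BH}. According to these results, the solutions $r_{(E',(n,d))}$ depend analytically, in suitable
trivializations, on the coefficients of the Weierstra\ss{} cubic $E'$. For smooth $E'$ one gets Belavin's elliptic solution for
the root of unity $\exp(2\pi i d/n)$, and for cuspidal $E'$ the rational solution computed in \cite[Section 9]{BH}.
Degenerations are understood up to gauge transformations, changes of variables and the constant factor which reflects the choice of $\omega$.

\begin{corollary}
The solution $r_c$ is a degeneration of Belavin's elliptic solution for $\exp(2\pi i c/n)$, and it degenerates to the rational
solution attached to $(n,d)$ in \cite{BH}.
\end{corollary}

\begin{proof}
By Theorem \ref{T:geom} and Corollary \ref{C:cd}, $r_c$ is equivalent to both $r_{(E,(n,d))}$ and $r_{(E,(n,c))}$.
In the Weierstra\ss{} family, a nodal cubic is a limit of smooth ones, and the cuspidal cubic is a limit of nodal ones.
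\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R.~Abedin, I.~Burban, \emph{Algebraic geometry of Lie bialgebras defined by solutions of the classical
Yang--Baxter equation}, Comm. Math. Phys. \textbf{387} (2021); arXiv:2012.05678.

\bibitem{AM} R.~Abedin, S.~Maximov, \emph{Classification of classical twists of the standard Lie bialgebra structure on a
loop algebra}, J. Geom. Phys. \textbf{164} (2021); arXiv:2012.05679.

\bibitem{BD} A.~Belavin, V.~Drinfeld, \emph{Solutions of the classical Yang--Baxter equation for simple Lie algebras},
Funct. Anal. Appl. \textbf{16} (1982), 159--180.

\bibitem{BBDG} L.~Bodnarchuk, I.~Burban, Yu.~Drozd, G.-M.~Greuel, \emph{Vector bundles and torsion free sheaves on
degenerations of elliptic curves}, in: Global aspects of complex geometry, Springer (2006).

\bibitem{Burban} I.~Burban, \emph{Stable bundles on a rational curve with one simple double point},
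Ukrainian Math. J. \textbf{55} (2003).

\bibitem{BGS} I.~Burban, L.~Galinat, A.~Stolin, \emph{Simple vector bundles on a nodal Weierstra\ss{} cubic and
quasi--trigonometric solutions of the classical Yang--Baxter equation}, J. Phys. A \textbf{50} (2017), 454002; arXiv:1704.07202.

\bibitem{BH} I.~Burban, T.~Henrich, \emph{Vector bundles on plane cubic curves and the classical Yang--Baxter equation},
J. Eur. Math. Soc. \textbf{17} (2015), 591--644; arXiv:1202.5738.

\bibitem{BK} I.~Burban, B.~Kreu\ss{}ler, \emph{Vector bundles on degenerations of elliptic curves and Yang--Baxter equations},
Mem. Amer. Math. Soc. \textbf{220} (2012); arXiv:0708.1685.

\bibitem{CWY} K.~Costello, E.~Witten, M.~Yamazaki, \emph{Gauge theory and integrability, I}, ICCM Not. \textbf{6} (2018).

\bibitem{HM} J.~Hurtubise, E.~Markman, \emph{Surfaces and the Sklyanin bracket}, Comm. Math. Phys. \textbf{230} (2002);
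arXiv:math/0107010.

\bibitem{KPSST} S.~Khoroshkin, I.~Pop, M.~Samsonov, A.~Stolin, V.~Tolstoy, \emph{On some Lie bialgebra structures on
polynomial algebras and their quantization}, Comm. Math. Phys. \textbf{282} (2008); arXiv:0706.1651.

\bibitem{Polishchuk} A.~Polishchuk, \emph{Classical Yang--Baxter equation and the $A_\infty$--constraint},
Adv. Math. \textbf{168} (2002), 56--95.

\end{thebibliography}

\end{document}
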